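# Spectral structure of Abelian-Higgs $n$-vortices at large vorticity: counting the internal modes at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal modes of the rotationally invariant $n$-vortex of the Abelian-Higgs model have been classified by their angular dependence and computed numerically for $n\le5$. We determine how many there are at large vorticity. For every coupling $\lambda>0$ we count the modes below any given frequency, up to the continuum threshold, with an error $O(\sqrt{n\log n})$. For $\lambda>1$ the number of unstable modes is $2n\lfloor(\sqrt\lambda+1)/2\rfloor$ with the same error. When $\lambda$ also tends to infinity, at any rate, this number is asymptotic to $\lambda\,\Xi(n/\sqrt\lambda)$, where $\Xi$ is determined by a single ordinary differential equation.

## 1. Introduction

Vortices of the Abelian-Higgs model describe flux tubes in superconductors and cross sections of cosmic strings. Their behavior is set by the self-coupling $\lambda$. Unit vortices attract for $\lambda<1$, repel for $\lambda>1$, and feel no static force at the BPS point $\lambda=1$. The discrete spectrum of the small fluctuation operator tells us in how many ways an $n$-vortex can vibrate or break apart.

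At the BPS point there are $2n$ zero modes [3], and supersymmetry reduces the shape modes to a scalar problem [4]. For general $\lambda$, the thesis of Miguélez-Caballero [1] and the article [2] sort the modes into Derrick-type modes and multipolar modes of Types A and B. They compute them for $n\le5$ and moderate $\lambda$, and find $2n$ Type A modes, of which $2n-2$ are unstable for $\lambda>1$. No formula for the total number of modes is given.

On the rigorous side, Gustafson and Sigal [5] proved stability for $\lambda<1$ and found $2n-2$ negative directions for $\lambda>1$. Wang, Wei and Ye [6] showed that this count is exact for $n=2$ and asked what happens for $n\ge3$. Without gauge field, the Morse index has been determined in low degrees [7,8].

Large vorticity has mostly been studied at the level of the profiles. Hakim, Lemaître and Mallick [9] derived formal expansions, including a joint limit of large $n$ and $\lambda$; see also [10]. Avadanei and Schlag [11] proved sharp profile expansions for $\lambda<4$. The idea that the Higgs fluctuations in the core form Landau levels is due to Bolognesi, Chatterjee, Gudnason and Konishi [12]. They used it formally to recover the BPS zero modes and the Type II instability.

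In this paper we count the whole discrete spectrum. Let $\mathcal N(E)$ be the number of physical modes with $\omega^2<E$. For every $\lambda>0$ and $E\le\min(1,\lambda)$ we prove
$$\mathcal N(E)=n\Big(\frac{E_+}{\sqrt\lambda}+2p(E)\Big)+O(\sqrt{n\log n}),\tag{1}$$
where $E_+=\max(E,0)$ and $p(E)$ counts the levels $(\ell+\frac12)\sqrt\lambda-\frac\lambda2$, $\ell\ge0$, lying below $E$. The case in which $E$ coincides with a level is also settled. We then let $n$ and $\lambda$ tend to infinity at an arbitrary relative rate, and prove
$$\mathcal N(0)\sim\lambda\,\Xi(n/\sqrt\lambda).\tag{2}$$

This paper is organized as follows. Section 2 introduces the spectral problem and Section 3 provides the profile estimates. Formulas (1) and (2) are proved in Sections 4 and 5. Section 6 contains our conclusions.

## 2. The small perturbation problem

We use the normalization of [1], in which the static energy is
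$$\frac12\int\Big(B^2+|D\Phi|^2+\frac\lambda4(1-|\Phi|^2)^2\Big)d^2x,\qquad D=\nabla-iA .$$
The $n$-vortex is $\psi=f(r)e^{in\theta}$, $A=n\beta(r)e_\theta/r$. Put
$$\kappa=\sqrt\lambda,\quad m=\min(1,\lambda),\quad b=n(1-\beta),\quad J=b/r,\quad B_0=B(0),$$
and $d=|D\psi|=(f'^2+J^2f^2)^{1/2}$. Then $b'=-rB$, and the field equations read
$$f''+\frac{f'}r=\Big(J^2-\frac\lambda2(1-f^2)\Big)f,\qquad B'=-f^2J,\qquad J'=-B-\frac Jr.\tag{3}$$
We use the following standard facts [13; 11, Sec. 2]. For $r>0$ we have $0<f<1$ and $f',b,B>0$. Near the origin, $f$ is a positive multiple of $r^n(1+O(r^2))$ and $\beta=O(r^2)$. At infinity, $1-f$, $b$ and their derivatives decay exponentially. The profile is unique [14].

For a fluctuation $\xi=(a,\varphi)$, the second variation is $Q_0=\int q_0$, with
$$q_0=(\operatorname{curl}a)^2+|D\varphi-ia\psi|^2-2a\cdot\operatorname{Im}(\bar\varphi D\psi)+\frac\lambda2(f^2-1)|\varphi|^2+\lambda(\operatorname{Re}\bar\psi\varphi)^2 .\tag{4}$$
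It is unchanged by adding a gauge fluctuation $\Theta\chi=(\nabla\chi,i\psi\chi)$. The background gauge condition is $\Theta^*\xi=0$. The fluctuation operator $\mathcal H^+$ of [1] has the quadratic form
$$\begin{aligned}Q^+=Q_0+\|\Theta^*\xi\|^2=\int&\ |\nabla a|^2+f^2|a|^2+|D\varphi|^2+\frac\lambda2(f^2-1)|\varphi|^2\\&+\lambda(\operatorname{Re}\bar\psi\varphi)^2+(\operatorname{Im}\bar\psi\varphi)^2-4a\cdot\operatorname{Im}(\bar\varphi D\psi).\end{aligned}\tag{5}$$
Its continuous spectrum starts at $m$.

Let $N(T;E)$ be the number of eigenvalues of $T$ strictly below $E$, with multiplicity. On the range of $\Theta$, the operator $\mathcal H^+$ is unitarily equivalent to $G=\Theta^*\Theta=-\Delta+f^2>0$. Hence the number of physical modes, counted over the reals, is
$$\mathcal N(E)=N(\mathcal H^+;E)-N(G;E),\qquad E\le m .$$
In particular $\mathcal N(0)$ is the Morse index, the maximal dimension of a subspace on which $Q_0<0$.

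The problem splits into angular sectors $k=0,1,2,\dots$ [1,5]. In sector $k$, the field $\varphi$ has angular momenta $n\pm k$, and the Cartesian components of $a$ have angular momenta of modulus $|k\pm1|$. Eigenvalues with $k\ge1$ come in degenerate pairs. We write $\mathcal N_k(E)$ for the contribution of sector $k$.

The last term of (5) is bounded in modulus by $2d(|a|^2+|\varphi|^2)$. Therefore
$$\mathcal H^+\ge(G-2d)\oplus(G-2d)\oplus S,\qquad S=-D^2+U,\qquad U=\frac\lambda2(f^2-1)+mf^2-2d.\tag{6}$$
On functions $t(r)e^{i(n-k)\theta}$ with $k\in\mathbb Z$, $S$ acts as
$$S_k=-\Delta_r+\frac{(k-b)^2}{r^2}+U,\qquad\Delta_r=\partial_r^2+r^{-1}\partial_r .$$
Since $t$ is complex, each eigenvalue of $S_k$ counts twice.

## 3. Vortex profiles at large vorticity

We need estimates that are valid at every coupling, so we derive them directly. The function $J$ decreases from $\infty$ to $0$. Define the core radius $R$ by $J(R)=\kappa$, so that
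$$n=\kappa R+\int_0^RB\,r\,dr\le\kappa R+\tfrac12B_0R^2.\tag{7}$$
Set $y=f'/f$ and $z=J-y$. The sign of $z$ in the next lemma was found in [5].

**Lemma 1.** *(a) The function $z$ has the sign of $\lambda-1$, and vanishes for $\lambda=1$. Moreover*
$$B-\tfrac12(1-f^2)=\int_r^\infty f^2z\,ds,\tag{8}$$
$$B^2+f'^2-J^2f^2-\frac\lambda4(1-f^2)^2=-2\int_r^\infty f^2z\,(J+y)\frac{ds}s.\tag{9}$$
*In particular, $B_0$ lies between $1/2$ and $\kappa/2$.*

*(b) If $\kappa R\ge10$, then on $(0,R]$*
$$\frac J{\sqrt2}\le y\le J+\frac{B_0}\kappa,\qquad 0\le B_0-B\le\frac{f^2}{\sqrt2},\qquad Jf\le\frac{\kappa r}R\exp\Big[-\int_r^R\Big(\frac J2-\frac{B_0}\kappa\Big)ds\Big].$$

*Proof.* (a) Equations (3) give
$$z'+\Big(\frac1r+J+y\Big)z=\frac\lambda2(1-f^2)-B.\tag{10}$$
Let $\mu=rf\exp\int_1^rJ$ and $Z=\mu z$. Differentiating (10), we get
$$-(Z'/\mu)'+f^2Z/\mu=(\lambda-1)ff' .$$
As $Z$ vanishes at $0$ and at $\infty$, the maximum principle fixes its sign. Identities (8) and (9) follow by differentiating their left sides with (3). At $r=0$ these left sides equal $B_0-\frac12$ and $B_0^2-\frac\lambda4$, which locates $B_0$.

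(b) On $(0,R]$ we have $y'+y/r+y^2\ge J^2/2$. The same expression with $J/\sqrt2$ in place of $y$ equals $J^2/2-B/\sqrt2$. Since $y>J/\sqrt2$ near the origin, the two functions cannot meet. Consequently $-B'=f^2J\le\sqrt2ff'$, which bounds $B_0-B$.

In (10) the coefficient of $z$ is at least $\kappa$, the right side is at least $-B_0$, and $z(0)=0$. Hence $z\ge-B_0/\kappa$.

Finally, $1/r=J/b\le J/(\kappa R)\le J/10$, so
$$\Big(\log\frac{Jf}r\Big)'=y-\frac2r-\frac BJ\ge\frac J2-\frac{B_0}\kappa .$$
Integration from $r$ to $R$ gives the last bound. ∎

In the rest of this section and in Section 4, $\lambda$ is fixed, $n$ is large, and the constants $c,C>0$ do not depend on $n$.

**Lemma 2.** *The profiles satisfy:*

1. *For $r\le R$: $\ J\ge c(R-r)$, $\ f\le e^{-c(R-r)^2}$ and $d\le C\frac rRe^{-c(R-r)^2}$.*
2. *For $r\ge R$: $\ J+d+1-f\le Ce^{-c(r-R)}$.*
3. *$B_0=\kappa/2+O(1/R)$ and $n=\kappa R^2/4+O(R)$.*
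4. *If $\lambda\ne1$, then $B_0-\kappa/2$ has the sign of $1-\lambda$ and modulus at least $c/n$.*

*Proof.* By (7), $R\ge c\sqrt n$, so Lemma 1(b) applies.

1. From $y\ge\kappa/\sqrt2$ we get $f\le e^{-\kappa(R-r)/\sqrt2}$. Hence $B\ge B_0/2$ for $r\le R-C$. As $J'\le-B$ and $J\ge\kappa$, it follows that $J\ge c(R-r)$. Inserting this in Lemma 1(b) bounds $f$, $Jf$ and $f'\le CJf$.

2. Using (8) if $\lambda\ge1$ and (9) if $\lambda\le1$, we have
$$c(1-f^2)\le B+f'.\tag{11}$$
Also $\int_R^\infty B\le J(R)=\kappa$. Thus $\int_R^\infty(1-f^2)\le C$, and by monotonicity $f^2\ge\frac12$ for $r\ge R+C$. There $(B+J)'\le-\frac12(B+J)$, so $B$ and $J$ decay as claimed. By (11), $(1-f)'\le-c(1-f)+B$, which gives the decay of $1-f$. The decay of $f'$ follows from $rf'\le\frac\lambda2\int_r^\infty(1-f^2)s\,ds$.

3. By (9), $|B_0^2-\lambda/4|\le2\int d^2\,dr/r\le C/R$. In (7), $\int_0^R(B_0-B)r\,dr=O(R)$.

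4. The sign is given by Lemma 1(a). Since $J+y\ge|z|$, formula (9) and the Cauchy–Schwarz inequality give
$$\Big|B_0^2-\frac\lambda4\Big|\ge2\int_0^{2R}\frac{f^2z^2}r\,dr\ge\frac1{R^2}\Big(\int_0^{2R}f^2|z|\,dr\Big)^2 .$$
By (8) and items 2 and 3, the last integral tends to $|\kappa-1|/2>0$. ∎

## 4. The spectral structure at fixed coupling

Put $\delta=n^{-2}$, $L=C_1\sqrt{\log n}$, $\rho=R-L$ and $b_0=n-B_0r^2/2$. Note that $0\le b-b_0\le r^2f^2/2$ on $(0,R]$. By Lemma 2 we can fix $C_1$ so that
$$f,\ d,\ \frac{b-b_0}r\le\delta\quad\text{for }r\le\rho,\qquad\text{and}\qquad\frac{\pi^2L^2}{4\sinh^2(L^2)}\le\delta.\tag{12}$$
Both $U$ and $f^2-2d$ are potentials $V$ satisfying
$$V\ge-C\ \text{ everywhere},\qquad V\ge m-Ce^{-c(r-R)}\ \text{ for }r\ge R.\tag{13}$$
A superscript $\mathrm D$ denotes the restriction of a radial operator to $(0,\rho)$ with a Dirichlet condition at $\rho$.

**Lemma 3.** *(a) Let $V$ satisfy (13), let $\tilde b$ be $b$ or $0$, and let $1\le\Lambda\le R/2$. The operators $-\Delta_r+(k-\tilde b)^2/r^2+V$, $k\in\mathbb Z$, taken on $r>R-\Lambda$ with a Neumann condition, have together at most $CR\Lambda$ eigenvalues below $m$.*

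*(b) Let $T=-\Delta_r+V$, with $V\ge m+4L^2$ on $[\rho-L,\rho]$ and $V\ge m$ on $[\rho,\infty)$. Then $N(T;E)\le N(T^{\mathrm D};E+\delta)$ for $E\le m$.*

*Proof.* (a) Insert Neumann conditions at $R$ and at the ends of $O(\Lambda)$ intervals, of length between $\frac12$ and $1$, that fill $(R-\Lambda,R)$. On each interval $\tilde b$ varies by $O(R)$. So the potential exceeds $m$ except for $O(R)$ values of $k$, and each of these contributes $O(1)$ eigenvalues.

On $(R,\infty)$ the potential is at least $m+k^2/(2r^2)-Ce^{-c(r-R)}$. This exceeds $m$ when $|k|\ge CR$. For each remaining $k$, Bargmann's bound [15] in the variable $\log(r/R)$ allows at most
$$1+C\int_R^\infty r\log(r/R)\,e^{-c(r-R)}dr=O(1)$$
eigenvalues below $m$.

(b) Let $\vartheta=\frac\pi2\sinh(L(r-\rho+L))/\sinh(L^2)$ on $[\rho-L,\rho]$, extended by $0$ to the left and by $\pi/2$ to the right. On this interval, (12) gives
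$$\vartheta'^2\le L^2\vartheta^2+\delta\le3L^2\sin^2\vartheta+\delta .$$
In terms of quadratic forms, the IMS localization formula then yields
$$(T-E)[u]=(T-E)[u\cos\vartheta]+(T-E)[u\sin\vartheta]-\int\vartheta'^2u^2r\,dr\ge(T-E-\delta)[u\cos\vartheta].$$
The min–max principle gives the claim. ∎

We compare with the constant-field operators
$$\mathcal L_k=-\Delta_r+\frac{(k-b_0)^2}{r^2}-\frac\lambda2 .$$
The spectrum of $\mathcal L_k$ consists of the simple eigenvalues
$$E_\ell=(2\ell+1)B_0-\frac\lambda2,\qquad\ell\ge(k-n)_+ .$$

**Proposition 4.** *There is a constant $K$ such that, for $k\ge k_0:=\lceil KRL\rceil$ and $E\le m$,*
$$2N(\mathcal L_k;E-C\delta)\le\mathcal N_k(E)\le2N(\mathcal L_k;E+C\delta).$$

*Proof.* For $r\ge R-2L$ we have $b_0\le b\le CRL$. For $r\ge2R$ we also have $(k-b_0)/r\ge B_0r/2-n/r\ge cR$, and $r^2e^{-c(r-R)}\le CR^2$ for all $r\ge R$. Hence, if $K$ is large:

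- $S_k$ and $\mathcal L_k$ satisfy the hypotheses of Lemma 3(b);
- the potential of $S_{-k}$ is everywhere at least $m$;
- the same holds for $G$ and $G-2d$ in angular momenta of modulus at least $k-1$.

Thus sector $k$ contains no gauge mode below $m$, and (6) gives
$$\mathcal N_k(E)\le2N(S_k;E)\le2N(S_k^{\mathrm D};E+\delta).$$
By (12), the forms of $S_k^{\mathrm D}$ and $\mathcal L_k^{\mathrm D}$ differ by at most $C\delta(\mathcal L_k^{\mathrm D}+\lambda)$. So the last count is at most $2N(\mathcal L_k^{\mathrm D};E+C\delta)\le2N(\mathcal L_k;E+C\delta)$.

For the lower bound, evaluate (5) on $(0,t\,e^{i(n-k)\theta})$, with $t$ complex and supported in $r\le\rho$. Again by (12), $\mathcal N_k(E)\ge2N(\mathcal L_k^{\mathrm D};E-C\delta)$. Now apply Lemma 3(b) to $\mathcal L_k$. ∎

Define
$$\omega_\ell^2=\Big(\ell+\frac12\Big)\sqrt\lambda-\frac\lambda2,\qquad p(E)=\begin{cases}\#\{\ell\ge0:\ \omega_\ell^2<E\},&\lambda\le1,\\ \#\{\ell\ge0:\ \omega_\ell^2\le E\},&\lambda>1.\end{cases}$$

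**Theorem 5.** *Fix $\lambda>0$ and let $n\to\infty$.*

*(a) If $\lambda\ne1$, the discrete spectrum of each sector $k\ge k_0$, where $k_0=O(\sqrt{n\log n})$, consists of exactly one doubly degenerate eigenvalue $E_\ell+O(n^{-2})$ for each $\ell$ with $(k-n)_+\le\ell<p(m)$.*

*(b) For every fixed $E\le m$,*
$$\mathcal N(E)=n\Big(\frac{E_+}{\sqrt\lambda}+2p(E)\Big)+O(\sqrt{n\log n}).$$

*Proof.* Let $\lambda\ne1$. We have $E_\ell-\omega_\ell^2=(2\ell+1)(B_0-\kappa/2)$. By items 3 and 4 of Lemma 2, for fixed $E$ and large $n$, each of the conditions $E_\ell<E\pm C\delta$ is equivalent to $\ell<p(E)$. This includes the case $\omega_\ell^2=E$, because $\delta\ll1/n$. Proposition 4 now gives (a), and also
$$\sum_{k\ge k_0}\mathcal N_k(E)=2\sum_{\ell<p(E)}(n+\ell-k_0+1)=2np(E)+O(RL).\tag{14}$$

We turn to the low sectors. On the disc of radius $\rho$, the Dirichlet and Neumann Laplacians have $\mu_+\rho^2/4+O(\rho)$ eigenvalues below $\mu$, uniformly for bounded $\mu$ [16]. Moreover $\rho^2/4=n/\kappa+O(RL)$. Dirichlet–Neumann bracketing at $r=\rho$, together with (12) and Lemma 3(a), gives
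$$N(G;E),\ N(G-2d;E)=nE_+/\kappa+O(RL).\tag{15}$$
This holds for $\lambda=1$ as well.

For $r\le R-K'L$, Lemma 2 gives $b\ge cK'RL$, which exceeds $2k_0$ if the constant $K'$ is large. In that region the potential of every $S_k$ with $|k|<k_0$ exceeds $m$. Inserting a Neumann condition at $R-K'L$ and using Lemma 3(a), we obtain
$$\sum_{|k|<k_0}N(S_k;m)=O(RL).$$
By (6) and (15), $\mathcal H^+$ has at most $2nE_+/\kappa+O(RL)$ eigenvalues below $E$ in the sectors $k<k_0$.

The matching lower bound comes from the fluctuations $(a,0)$ whose two components are combinations of Dirichlet eigenfunctions of the disc with eigenvalue below $E-\delta$. These have angular momentum at most $R$, so they lie in the low sectors. Subtracting $N(G;E)$ and adding (14) proves (b) for $\lambda\ne1$.

For $\lambda=1$ we use the known factorization $\mathcal H^+=\mathcal D^\dagger\mathcal D$, in which [3,4]
$$\dim\ker\mathcal D=2n,\qquad\mathcal D\mathcal D^\dagger=G\oplus G\oplus\big(-D^2+\tfrac12(1+f^2)\big).$$
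Since $-D^2\ge B=\frac12(1-f^2)$, the last block has no spectrum below $1$. Hence $\mathcal N(E)=0$ for $E\le0$, and $\mathcal N(E)=2n+N(G;E)$ for $0<E\le1$. Formula (15) completes the proof. ∎

Taking $E=0$ and $E=m$ gives the following.

**Corollary 6.** *For every $\lambda>1$, the number of unstable modes is*
$$\mathcal N(0)=2n\Big\lfloor\frac{\sqrt\lambda+1}2\Big\rfloor+O(\sqrt{n\log n}).$$
*For every $\lambda>0$, the total number of discrete modes is $n\,\tau(\lambda)+O(\sqrt{n\log n})$, where*
$$\tau(\lambda)=\begin{cases}\sqrt\lambda,&\lambda\le1/9,\\ \sqrt\lambda+2,&1/9<\lambda\le1,\\ \dfrac1{\sqrt\lambda}+2\Big\lfloor\dfrac12\Big(\sqrt\lambda+\dfrac2{\sqrt\lambda}+1\Big)\Big\rfloor,&\lambda>1.\end{cases}$$

At the BPS point this gives $n+O(\sqrt{n\log n})$ shape modes. For comparison, the tables of [1] list $1,3,3,4,6$ shape modes for $n=1,\dots,5$, counted with degeneracy.

## 5. Unstable modes at strong coupling

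In this section $n\to\infty$ and $\lambda\to\infty$ along an arbitrary sequence, and all constants are absolute. Put
$$j=J/\kappa,\qquad h=B/\kappa,\qquad g(j)=(1-2j^2)_+ .$$
Lemma 1 and (7) give
$$h\le\tfrac12,\qquad\kappa R\to\infty,\qquad f'\le Jf\le\kappa .\tag{16}$$

We first justify the Thomas–Fermi approximation used formally in [9].

**Lemma 7.** $\ \sup_r|f^2-g(j)|\to0$.

*Proof.* Since $f$ increases and $g(1)=0$, it suffices to consider points $r_i\ge R$. Pass to a subsequence along which $j(r_i)\to t$. By (3) and (16), $j(r_i+s/\kappa)\to t$ locally uniformly in $s$. Along a further subsequence, $F_i(s)=f(r_i+s/\kappa)$ converges locally in $C^2$ to a nondecreasing $F:\mathbb R\to[0,1]$ that solves
$$F''=\big(t^2-\tfrac12+\tfrac12F^2\big)F .$$
The limits $F(\pm\infty)$ are zeros of the right side. If $t^2\ge\frac12$, this forces $F\equiv0$.

Suppose that $t^2<\frac12$ and $F(-\infty)=0$. Then, on arbitrarily long intervals, $F_i$ solves $F_i''+o(1)F_i'+q_iF_i=0$ with $q_i$ bounded below by a positive constant. By Sturm's theorem $F_i$ would vanish, which is impossible. Hence $F^2\equiv1-2t^2$. ∎

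The local problem is governed by the matrix
$$M(\zeta,j)=\begin{pmatrix}(\zeta+j)^2+g-\frac12&g/2\\ g/2&(\zeta-j)^2+g-\frac12\end{pmatrix},\qquad g=g(j).$$
Let $\mu_\pm(\zeta,j)$ be its eigenvalues, and define
$$W(j)=\frac1{4\pi^2}\sum_\pm\operatorname{area}\{(\zeta,\zeta'):\zeta'^2+\mu_\pm<0\}=\frac1{2\pi^2}\sum_\pm\int\sqrt{(-\mu_\pm)_+}\,d\zeta .$$
For $j^2\ge\frac12$, the two regions are discs of area $\pi/2$. For $j^2\le\frac12$ we have $\mu_\pm=\zeta^2+g/2\pm(4\zeta^2j^2+g^2/4)^{1/2}$. Only $\mu_-$ contributes, through the region $\zeta^2+\zeta'^2<4j^2\cos^2\vartheta-g$, where $\vartheta$ is the polar angle. Thus
$$W(j)=\begin{cases}\dfrac1{8\pi^2}\displaystyle\int_0^{2\pi}(4j^2\cos^2\vartheta+2j^2-1)_+\,d\vartheta,&j^2\le\frac12,\\[2mm] \dfrac1{4\pi},&j^2\ge\frac12 .\end{cases}\tag{17}$$
The function $W$ is Lipschitz and nondecreasing. It vanishes for $j^2\le\frac16$, which is the classical Eckhaus stability range.

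**Proposition 8.** $\ \mathcal N(0)=(1+o(1))\,\lambda\displaystyle\int_{\mathbb R^2}W(j)\,d^2x$.

*Proof.* Define $R_1$ by $j(R_1)^2=\frac18$, and let $\Omega$ be the disc $r<R_1$. Since $rj$ decreases, $j^2\ge\frac12$ for $r\le R_1/2$. Hence $\int W(j)\ge R_1^2/16$, and it suffices to count with an error $o(\lambda R_1^2)$. Note that $\kappa R_1\to\infty$.

*Step 1: the exterior.* Write $\varphi=\psi(\eta+i\sigma)$ and $\alpha=\nabla\sigma-a$, as in [6, Sec. 3]. Substituting in (4) and using (3), we find
$$q_0=(\operatorname{curl}a)^2+f^2\big(|\nabla\eta|^2+|\alpha|^2+\lambda f^2\eta^2+4J\eta\alpha_\theta\big)+\operatorname{div}\Big(|\varphi|^2\frac{\nabla f}f\Big)-\frac{2f^2J}r\partial_\theta(\eta\sigma).$$
Outside $\Omega$, Lemma 7 gives $f^2\ge\frac12\ge4j^2$, so the expression multiplying $f^2$ is nonnegative. The last term integrates to zero. Since $f'/f\le J\le\kappa$ on $\partial\Omega$,
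$$\int_{\mathbb R^2\setminus\Omega}q_0\ge-\kappa\oint_{\partial\Omega}|\varphi|^2.\tag{18}$$

*Step 2: removing the vector field.* Put
$$\mathfrak t=|D\varphi|^2+\frac\lambda2(f^2-1)|\varphi|^2+\lambda(\operatorname{Re}\bar\psi\varphi)^2 .$$
Taking $a=0$ shows that $\mathcal N(0)$ is at least the index of $\int_\Omega\mathfrak t$ on $H_0^1(\Omega)$.

For the upper bound, fix a small $\varepsilon>0$. By (16), $d\le\sqrt2\kappa$, and therefore
$$q_0\ge(\operatorname{curl}a)^2-\frac3\varepsilon|a|^2+\mathfrak t-\varepsilon(|D\varphi|^2+\lambda|\varphi|^2).$$
Given $\xi$, solve $\Delta\chi=-\operatorname{div}a$ in $\Omega$ with $\partial_r\chi=-a_r$ on $\partial\Omega$ and zero mean, and extend $\chi$ linearly to $H^2(\mathbb R^2)$. The linear map $\xi\mapsto\xi+\Theta\chi$ preserves $Q_0$, and so preserves the dimension of a negative subspace. We may thus assume that $a=\nabla^\perp s$ in $\Omega$, with $s=0$ on $\partial\Omega$.

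The index of $\int_\Omega\big((\Delta s)^2-\frac3\varepsilon|\nabla s|^2\big)$ is the number of Dirichlet eigenvalues of $\Omega$ below $3/\varepsilon$. This is at most $CR_1^2/\varepsilon=o(\lambda R_1^2)$. By (18), $\mathcal N(0)$ is therefore at most $o(\lambda R_1^2)$ plus the index on $H^1(\Omega)$ of
$$\int_\Omega\big[\mathfrak t-\varepsilon(|D\varphi|^2+\lambda|\varphi|^2)\big]-\kappa\oint_{\partial\Omega}|\varphi|^2.\tag{19}$$

*Step 3: counting.* Expand $\varphi=\sum_kc_k(r)e^{i(n+k)\theta}$ and pair $c_k$ with $\bar c_{-k}$. The real index of $\int\mathfrak t$ becomes the sum over $k\in\mathbb Z$ of the indices of the operators
$$-\Delta_r+\lambda M\big(k/(\kappa r),\,j\big),$$
with $f^2$ in place of $g$. The form (19) decomposes in the same way.

Put $\Lambda=1/\varepsilon$. Divide $\Omega$ into rings of width $\Lambda/\kappa$ and a central disc of radius between $\Lambda^2/\kappa$ and $2\Lambda^2/\kappa$. Impose Dirichlet conditions on the interfaces for the lower bound and Neumann conditions for the upper bound. After rescaling by $\kappa$, the central disc has bounded size and bounded coefficients, so it contributes $O_\varepsilon(1)$.

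On a ring with inner radius $r_i$ we have $r/r_i=1+O(\varepsilon)$ and $|b(r)-b(r_i)|\le r\Lambda/2$. Consequently, uniformly in $k$ and $i$,
$$\frac{k\pm b(r)}{\kappa r}=(1+O(\varepsilon))\frac{k\pm b(r_i)}{\kappa r_i}+o(1),\qquad f^2=g(j(r_i))+O(\varepsilon)+o(1),$$
where the second relation uses Lemma 7. Let $M_i=M(k/(\kappa r_i),j(r_i))$, and note that $M_i+1\ge\frac12$. Apart from the boundary term in (19), the count on the ring then lies between the following two numbers:

- the number of Dirichlet eigenvalues of $-\partial_s^2+M_i$ on $(0,\Lambda)$ below $-C\varepsilon$;
- the number of its Neumann eigenvalues below $C\varepsilon$.

An eigenvalue $\mu$ of $M_i$ contributes $\frac\Lambda\pi\sqrt{(\mp C\varepsilon-\mu)_+}+O(1)$ to these numbers, and contributes nothing if $\mu\ge C\varepsilon$. Only the $O(\kappa r_i)$ values of $k$ within $C\kappa r_i$ of $\pm b(r_i)$ matter.

The sum over $k$ is a Riemann sum with step $1/(\kappa r_i)\le\varepsilon^2$. Its summands are uniformly $\frac12$-Hölder and supported in two intervals of bounded length. The ring therefore contributes
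$$2\pi\Lambda\kappa r_i\big[W(j(r_i))+O(\sqrt\varepsilon)\big]=\lambda\int_{\rm ring}\big[W(j)+O(\sqrt\varepsilon)\big]d^2x .$$

The boundary term in (19) affects only the last ring. It has rank two for each $k$ and a coefficient of order one in the variable $s$. It therefore creates no negative direction unless $k$ is within $C\kappa R_1$ of $\pm b(R_1)$, and it changes the count by $O(\kappa R_1)$.

Adding all contributions, we get $|\mathcal N(0)-\lambda\int W(j)|\le(C\sqrt\varepsilon+o(1))\lambda R_1^2$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

**Theorem 9.** *For each $\nu>0$ there is a unique positive solution $j_\nu$ of*
$$j''+\frac{j'}r-\frac j{r^2}=(1-2j^2)_+\,j\tag{20}$$
*such that $rj$ is nonincreasing and tends to $\nu$ as $r\to0$. Let $\Xi(\nu)=\int_{\mathbb R^2}W(j_\nu)\,d^2x$, with $W$ given by (17). As $n$ and $\lambda$ tend to infinity at any relative rate,*
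$$\frac{\mathcal N(0)}{\lambda\,\Xi(n/\sqrt\lambda)}\longrightarrow1 .$$
*The function $\Xi$ is positive and continuous. It satisfies $\Xi(\nu)\sim\nu$ as $\nu\to\infty$ and $\Xi(\nu)\sim\Gamma\nu^2$ as $\nu\to0$, where*
$$\Gamma=1-\frac{\sqrt3}2+\log\Big(1+\frac{\sqrt3}2\Big).$$

*Proof.* Uniqueness follows by the sliding method, applied to dilations. Let $j_1,j_2$ be two solutions. They tend to zero, so comparison in (20) places them between multiples of $e^{-(1+\epsilon)r}$ and $e^{-(1-\epsilon)r}$ at infinity, for every $\epsilon>0$. For $0<\mu<1$, the ratio $j_1(\mu r)/j_2(r)$ therefore tends to $1/\mu$ at the origin and to $\infty$ at infinity, locally uniformly in $\mu$.

For small $\mu$ this ratio exceeds $1$ everywhere. Indeed, choose $s_0$ with $s_0j_1(s_0)\ge\nu/2$. If $\mu r\le s_0$, then $j_1(\mu r)\ge\nu/(2\mu r)>\nu/r\ge j_2(r)$. If $\mu r\ge s_0$, the exponential bounds apply.

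Suppose that, as $\mu$ increases, the graphs first touch at some $\mu<1$. The function $j_1(\mu r)$ satisfies (20) with the right side multiplied by $\mu^2$. Hence $u=j_1(\mu r)-j_2\ge0$ obeys $\Delta_ru-u/r^2\le Cu$ and has an interior zero. The strong maximum principle gives $u\equiv0$, a contradiction. Thus $j_1\ge j_2$, and by symmetry $j_1=j_2$.

Now write $\nu_*=n/\kappa$ and $I=\int W(j)\,d^2x$ for the actual vortex. By (3) and (16),
$$j''+\frac{j'}r-\frac j{r^2}=f^2j,\qquad\nu_*-\frac{r^2}4\le rj\le\nu_*.\tag{21}$$
Passing to subsequences, there are three cases.

*Case $\nu_*\to\nu\in(0,\infty)$.* By (21) and Lemma 7, a subsequence of the $j$ converges locally to a nonnegative solution of (20) with $rj$ nonincreasing and $rj\to\nu$ at the origin. A zero would be a double zero, so this solution is positive. This proves the existence of $j_\nu$. Since $W(j)$ is bounded and supported in $r\le\sqrt6\,\nu_*$, we obtain $I\to\Xi(\nu)$.

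*Case $\nu_*\to0$.* By (21), $j(\nu_*s)\to1/s$. Hence $I/\nu_*^2\to\pi\int_0^\infty W(\sqrt t)\,t^{-2}dt$. Let $\gamma=4+2\cos\vartheta$, and let $\langle\cdot\rangle$ denote the average over $\vartheta$. By (17), the limit equals
$$\tfrac12+\tfrac14\big\langle\gamma\log(\gamma/2)+2-\gamma\big\rangle .$$
This is $\Gamma$, because $\langle\log(2+\cos\vartheta)\rangle=\log(1+\sqrt3/2)$ and $\langle\cos\vartheta\log(2+\cos\vartheta)\rangle=2-\sqrt3$.

*Case $\nu_*\to\infty$.* By (7), $R\to\infty$. On $(0,R]$, Lemma 1 gives $jf/r\le1/R$ and $\int_0^Rjf\le\sqrt2/\kappa$. On $[R,\infty)$ we have $j/r\le1/R$ and $\int_R^\infty jf^2=h(R)\le\frac12$. So (9) yields
$$0\le\tfrac14-h(0)^2\le2\int_0^\infty\frac{j^2f^2}r\,dr\le\frac CR .$$
Also $h(0)-h\le1/\kappa$ on $(0,R]$. Hence (7) gives $\nu_*\sim R^2/4$.

For $r\ge R$ we have $|j'|\le1$, so $h(R_1)=\int_{R_1}^\infty f^2j\ge1/32$. Thus $-j'\ge1/32$ on $[R,R_1]$, and $R_1-R\le32$. Since $R^2/4\le I\le R_1^2/4$, we conclude that $I\sim\nu_*$.

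Finally, take any sequence $\nu_i$ converging in $[0,\infty]$. By the first case, we can choose $n_i$ and $\lambda_i=n_i^2/\nu_i^2$ so large that $I/\Xi(\nu_i)\to1$. Applying the three cases to this sequence proves the continuity and the two asymptotic laws of $\Xi$. It follows that $I/\Xi(\nu_*)\to1$ along every sequence with $n,\lambda\to\infty$. Proposition 8 finishes the proof. ∎

## 6. Concluding remarks

We have counted the internal modes of the $n$-vortex to leading order in $n$, at every coupling. The two terms in (1) have different origins. The first counts oscillations of the gauge field, which is massless in the core. The second counts Landau levels of the Higgs field, each of which holds $2n$ real modes to leading order.

These results delimit the picture obtained in [1,2] from small vorticities. For $\lambda\le1/9$ and large $n$ there are only about $\sqrt\lambda\,n$ discrete modes in all, so the $2n$ Type A modes cannot all remain below the continuum. For $\lambda\ge9$ and large $n$, Theorem 5(a) makes the sector $k=n+1$ unstable, although that classification assigns to it only Type B modes of positive eigenvalue.

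For the question raised in [6], the lower bound $2n-2$ gives the leading order of the Morse index precisely when $1<\lambda<9$. The index gains a further $2n$, to leading order, at each of $\lambda=9,25,49,\dots$. It is asymptotic to $n\sqrt\lambda$ for $1\ll\sqrt\lambda\ll n$ and saturates at $\Gamma n^2$ for $\sqrt\lambda\gg n$. The function $\Xi$ describes the whole crossover.

All our statements are asymptotic, and they do not fix the exact number of modes for a given $n$. We expect the next term in (1) to be of order $\sqrt n$ and to come from the wall of the vortex. Its computation is left for future work.
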